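\documentclass{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newdefinition{example}[thm]{Example}
\newproof{proof}{Proof}
\newproof{pot}{Proof of Theorem \ref{main}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{tp}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\U}{(\mathcal{U})}

\begin{document}
\begin{frontmatter}
\title{The Eklof--Herzog question on pure-injective modules over chain rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We answer in the negative the question whether every indecomposable
pure-injective module over a commutative chain ring (a valuation ring, possibly
with zero-divisors) is the pure-injective hull of a uniserial module. In ZFC, we
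construct a chain ring of cardinality $\aleph_2$ over which the injective hull
of the residue field has no nonzero pure uniserial submodule. This ring
satisfies AB5$^*$ and has no Baer duality. The cardinality is optimal: the
answer is affirmative for chain rings with at most $\aleph_1$ elements or at
most $\aleph_1$ prime ideals. A variant of the construction gives a
semi-regular counterexample.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent Rings have an identity and, unless otherwise stated, are commutative.
A module is \emph{uniserial} if its submodules are totally ordered by inclusion,
and a \emph{chain ring} is a ring that is uniserial over itself. An
indecomposable pure-injective module is the pure-injective hull of each of its
nonzero pure submodules. So it is the hull of a uniserial module exactly when it
has a nonzero pure uniserial submodule. We say that a chain ring has
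\emph{property $\U$} if all its indecomposable pure-injective modules are of
this kind. General references are \cite{FS,Prest,Pun}.

Every valuation domain has property $\U$; this belongs to the classical
description of its indecomposable pure-injective modules (see \cite{Z} and
\cite[Chapter XIII]{FS}). The property passes to factor rings. However, a chain
ring need not be a factor of a valuation domain \cite{FSh}. In 1987, Facchini
\cite{Fac} investigated the indecomposable pure-injective modules over chain
rings with zero-divisors. In 1995, Eklof and Herzog \cite{EH} classified them
over serial rings and studied the question whether every commutative chain ring
has property $\U$. To our knowledge, this question has remained open, even for
injective modules.

The injective case has its own history. Let $(R,P)$ be a chain ring. In 1974,
Shores and Lewis \cite[Theorem 5.5]{SL} constructed a faithful uniserial
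submodule of the injective hull $E(R/P)$ when zero is a countable intersection
of nonzero ideals. In 2003, Couchot showed that such a submodule is pure. When
$P$ consists of zero-divisors, he also obtained one if $R$ is coherent or
$\Ann(P)\neq0$, and he treated several other families of injective modules
\cite[Propositions 18 and 19, Corollary 22]{C03}. The existence of a pure
uniserial submodule appears as a hypothesis in his later structure results
\cite[Corollary 2.9]{C06}, \cite[Lemma 2.5]{C11}.

The question is tied to duality. A module satisfies \emph{AB5$^*$} if
$\bigcap_i(K+L_i)=K+\bigcap_iL_i$ for every submodule $K$ and every downward
directed family of submodules $L_i$. Uniserial modules have this property. A
\emph{Baer duality} for $R$ consists of a ring $T$, not necessarily commutative,
and a bimodule ${}_RU_T$ such that taking annihilators gives anti-isomorphisms
between the ideals of $R$ and the submodules of $U_T$, and between the right
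ideals of $T$ and the submodules of ${}_RU$. The notion goes back to Baer
\cite{Baer} and was developed by \'Anh, Herbera and Menini \cite{AHM1,AHM2}. A
ring with a Baer duality satisfies AB5$^*$. Two results point towards a converse
for commutative rings: a Noetherian module has a dual module if and only if it
satisfies AB5$^*$ \cite{And}, and every linearly compact commutative ring has a
Morita duality \cite{Anh}.

We settle both matters negatively. The main result (Theorem~\ref{main}) shows
that property $\U$ can fail, and that the least cardinality of a counterexample
is $\aleph_2$. The same ring satisfies AB5$^*$ and has no Baer duality
(Corollary~\ref{nobaer}). For chain rings, the notions above are related by
\[
\text{factor of a valuation domain}\ \Longrightarrow\ \U\ \Longrightarrow\
\text{Baer duality}\ \Longrightarrow\ \text{AB5}^*,
\]
and we show that neither of the last two arrows can be reversed.

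Like the known chain rings that are not factors of valuation domains
\cite{FS,FSh}, our rings are square-zero extensions of a valuation domain by a
divisible uniserial module. In those examples the extension splits and the
module is non-standard. Here the module is standard and the multiplication is
twisted, using a cocycle supplied by Mitchell's theorem on the cohomological
dimension of directed sets \cite{Mit}.

In what follows, $P$ is the maximal ideal of the chain ring $R$, $E(M)$ is the
injective hull of $M$, and $\Ann(x)$ is the annihilator of $x$ in $R$. No axiom
beyond ZFC is used.

\section{Main result}

\noindent We shall use the following identity several times
\cite[Lemma 2]{C03}. For an element $x$ of a module over a chain ring,
\begin{equation}\label{ann}
ax\neq0\ \Longrightarrow\ \Ann(x)=a\Ann(ax).
\end{equation}
It holds because $a\notin\Ann(x)$ forces $\Ann(x)\subseteq Ra$.

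\begin{thm}\label{main}
\begin{enumerate}
\item[(1)] For every field $k$ with $|k|\geq\aleph_2$, there is a chain ring $R$
with residue field $k$ such that $E(R/P)$ has no nonzero pure uniserial
submodule. The ring $R$ is a $k$-algebra of cardinality $|k|$, it has exactly
$\aleph_2$ prime ideals, and its nilradical has square zero.
\item[(2)] Every chain ring with at most $\aleph_1$ elements, or with at most
$\aleph_1$ prime ideals, has property $\U$.
\end{enumerate}
\end{thm}

Part (1) answers the question, and part (2) shows that the answer is sharp. The
proof of (2) adapts the familiar method of assembling a uniserial module from
cyclic pieces by correcting units, as in \cite{SL} and \cite[Chapter X]{FS}.

Lemmas~\ref{cocycle}--\ref{nopure} prepare (1), and
Lemmas~\ref{types}--\ref{build} prepare (2). Until the end of
Lemma~\ref{nopure}, we fix a field $k$ with $|k|\geq\aleph_2$, and Greek indices
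range over $\omega_2$. Let $W$ be a $k$-vector space with basis
$(z_\eta)_{\eta<\omega_2}$, and put
\[
W_\alpha:=\bigoplus_{\eta\geq\alpha}kz_\eta .
\]

\begin{lemma}\label{cocycle}
There are elements $u_{\alpha\beta\gamma}\in W$, for $\alpha<\beta<\gamma$, such
that:
\begin{enumerate}
\item[(i)] $u_{\beta\gamma\delta}-u_{\alpha\gamma\delta}+u_{\alpha\beta\delta}
-u_{\alpha\beta\gamma}\in W_\alpha$ whenever $\alpha<\beta<\gamma<\delta$;
\item[(ii)] there is no family $w_{\alpha\beta}\in W$ with
$u_{\alpha\beta\gamma}-(w_{\beta\gamma}-w_{\alpha\gamma}+w_{\alpha\beta})\in
W_\alpha$ for all $\alpha<\beta<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the prime field of $k$. We work with inverse systems of $F$-vector
spaces indexed by $\omega_2$, and write $\underline F$ for the constant system.
Let $L^n_\alpha$ have as a basis the tuples $\alpha_0<\dots<\alpha_n$ with
$\alpha_0\geq\alpha$, and let the transition maps of $L^n$ be the inclusions.
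With the simplicial boundary maps, the $L^n$ form the standard projective
resolution of $\underline F$. Thus
${\varprojlim}^n\,G=\Ext^n(\underline F,G)$ is the cohomology of the usual
complex with terms $\prod_{\alpha_0<\dots<\alpha_n}G_{\alpha_0}$. The lemma
therefore asserts that ${\varprojlim}^2\,W/W_\alpha\neq0$.

Mitchell's theorem \cite{Mit} states that, over any nonzero coefficient ring,
the constant inverse system on a directed set of cofinality $\aleph_n$ has
projective dimension exactly $n+1$. So $\underline F$ has projective dimension
$3$. Hence the image $K$ of $L^3\to L^2$ is projective, while $L^2/K$ is not. It
follows that
\[
\Ext^3(\underline F,K)\cong\Ext^1(L^2/K,K)\neq0
\]
and that $K$ is isomorphic to a direct summand of $L^3$. Sorting the tuples by
their first entry gives $L^3_\alpha\cong\bigoplus_{\eta\geq\alpha}
F^{(\omega_2)}$, compatibly with the inclusions. Since $\dim_Fk\geq\aleph_2$,
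the system $L^3$ is isomorphic to a direct summand of $(W_\alpha)$. Consequently
${\varprojlim}^3\,W_\alpha\neq0$. The higher limits of the constant system $W$
vanish, since they are the cohomology groups of a simplex. Therefore
${\varprojlim}^2\,W/W_\alpha\cong{\varprojlim}^3\,W_\alpha\neq0$.
\hfill$\Box$\end{proof}

Fix such a family, and put $u_{\alpha\beta\gamma}:=0$ if
$\alpha\leq\beta\leq\gamma$ and two of the indices coincide. Then (i) holds
whenever $\alpha\leq\beta\leq\gamma\leq\delta$.

Inside the free abelian group with basis $(e_\alpha)_{\alpha<\omega_2}$, let
\[
H:=\Big\{h=\sum_\beta h_\beta e_\beta\ \Big|\ \sum_\beta h_\beta=0\Big\}.
\]
For $h\neq0$, let $\ell(h)$ be the least $\beta$ with $h_\beta\neq0$, and put
$\ell(0):=\infty$. We order $H$ totally by declaring $h>0$ when
$h_{\ell(h)}>0$. Let $H^+:=\{h\mid h\geq0\}$. For $g,h\in H^+$ we have
$\ell(g+h)=\min\{\ell(g),\ell(h)\}$. Put
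\[
d_{\alpha\beta}:=e_\alpha-e_\beta,\qquad \rho_\alpha:=e_0-e_\alpha .
\]
Thus $\rho_\beta-\rho_\alpha=d_{\alpha\beta}>0$ for $\alpha<\beta$.

\begin{lemma}\label{twist}
There is a symmetric map $c:H^+\times H^+\to W$ such that:
\begin{enumerate}
\item[(i)] $c(0,h)=0$ for all $h\in H^+$;
\item[(ii)] $c(g,h)+c(g+h,j)-c(h,j)-c(g,h+j)\in W_{\ell(g+h+j)}$ for all
$g,h,j\in H^+$, not all zero;
\item[(iii)] $c(d_{\alpha\beta},d_{\beta\gamma})=u_{\alpha\beta\gamma}$ for
$\alpha<\beta<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h>0$ and $\alpha\leq\ell(h)$, define
\[
f_\alpha(h):=-\sum_\beta h_\beta\,u_{\alpha,\ell(h),\beta},
\]
the sum being over the support of $h$. Put $f_\alpha(0):=0$. Note that
$f_{\ell(h)}(h)=0$. Set $c(0,0):=0$ and, otherwise,
\[
c(g,h):=f_\mu(g)+f_\mu(h)-f_\mu(g+h),\qquad\text{where }\mu=\ell(g+h).
\]
Symmetry and (i) are clear. For (iii), observe that
$f_\alpha(d_{\alpha\beta})=f_\alpha(d_{\alpha\gamma})=0$ and
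$f_\alpha(d_{\beta\gamma})=u_{\alpha\beta\gamma}$.

Let $h>0$ and $\alpha\leq\mu\leq\lambda:=\ell(h)$. For each $\beta$ in the
support of $h$, Lemma~\ref{cocycle}(i) gives
\[
u_{\mu\lambda\beta}-u_{\alpha\lambda\beta}+u_{\alpha\mu\beta}
-u_{\alpha\mu\lambda}\in W_\alpha .
\]
Multiply by $h_\beta$ and add. As $\sum_\beta h_\beta=0$, we obtain
\[
f_\mu(h)\equiv f_\alpha(h)+\sum_\beta h_\beta u_{\alpha\mu\beta}
\pmod{W_\alpha}.
\]
The last sum is additive in $h$. Hence, for every $\alpha\leq\ell(g+h)$,
\[
c(g,h)\equiv f_\alpha(g)+f_\alpha(h)-f_\alpha(g+h)\pmod{W_\alpha}.
\]
Applying this to the four terms in (ii), with $\alpha=\ell(g+h+j)$, proves (ii).
\hfill$\Box$\end{proof}

Let $Q$ be the quotient field of the group algebra $k[H]$, whose monomials we
write as $X^h$. Let $v:Q^\times\to H$ be the valuation that assigns to a nonzero
element of $k[H]$ its least exponent, and let $(V,\m)$ be its valuation domain.
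Then $V/\m=k$, and $V$ is the localization of $D:=k[H^+]$ at $D\cap\m$.

For a $V$-submodule $B$ of $Q$, put
\[
B_\alpha:=X^{\rho_\alpha}B,\qquad I:=\bigcap_\alpha B_\alpha .
\]
An \emph{admissible pair} consists of such a module $B$ and a family of distinct
monomials $(z_\eta)_{\eta<\omega_2}$ satisfying:
\begin{enumerate}
\item[(A1)] $X^hB\neq B$ for every $h>0$;
\item[(A2)] $z_\eta\notin B_\alpha$ whenever $\eta<\alpha$;
\item[(A3)] $X^hz_\eta\in I$ whenever $h>0$ and $\ell(h)\leq\eta$;
\item[(A4)] $\eta+1$ belongs to the support of $v(z_\eta)$.
\end{enumerate}
In the next three lemmas we fix an admissible pair, and identify $W$ with the
$k$-span of the monomials $z_\eta$ in $Q$. By (A1), the chain $(B_\alpha)$ is
strictly decreasing, so $I\subsetneq B_\alpha$ for all $\alpha$. Also by (A1),
$qB=B$ implies $v(q)=0$.

\begin{lemma}\label{ring}
There is a chain $k$-algebra $R$ with an ideal $N$ such that $N^2=0$, $R/N=V$,
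and $N=Q/I$ as a $V$-module. Moreover, the monomials $X^h$, $h\in H^+$, have
preimages $Y_h\in R$ with
\begin{equation}\label{mult}
Y_gY_h-Y_{g+h}=X^{g+h}c(g,h)+I\ \in N .
\end{equation}
\end{lemma}

\begin{proof}
Put $N:=Q/I$, and let $\Phi:D\times D\to N$ be the $k$-bilinear map with
$\Phi(X^g,X^h)=X^{g+h}c(g,h)+I$. On $S:=D\oplus N$ define
\[
(a,n)(a',n'):=\big(aa',\ an'+a'n+\Phi(a,a')\big),
\]
and put $Y_h:=(X^h,0)$. This product is commutative, and $Y_0$ is an identity by
Lemma~\ref{twist}(i). Associativity is immediate when one of the three factors
lies in $N$. For $g,h,j\in H^+$, not all zero, the difference
$(Y_gY_h)Y_j-Y_g(Y_hY_j)$ is the class in $N$ of
\[
X^{g+h+j}\big(c(g,h)+c(g+h,j)-c(h,j)-c(g,h+j)\big).
\]
This class is zero by Lemma~\ref{twist}(ii) and (A3). So $S$ is a $k$-algebra.

Let $R$ be the localization of $S$ at the maximal ideal $(D\cap\m)\oplus N$. The
elements being inverted already act bijectively on the $V$-module $N$. We thus
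get an exact sequence $0\to N\to R\to V\to0$, and (\ref{mult}) holds in $R$. If
$a\in R\setminus N$, then $aN=N$, so $N\subseteq Ra$. Hence every ideal of $R$
contains $N$ or is contained in $N$. Since $V$ and $Q/I$ are uniserial
$V$-modules, $R$ is a chain ring.
\hfill$\Box$\end{proof}

We write $\overline a$ for the image in $V$ of $a\in R$. The modules
$A_\alpha:=B_\alpha/I$ form a strictly decreasing chain of nonzero ideals of $R$
contained in $N$.

\begin{lemma}\label{obstruction}
There is no family $(s_{\alpha\beta})_{\alpha<\beta}$ in $R\setminus N$ such
that $v(\overline{s_{\alpha\beta}})=d_{\alpha\beta}$ and
\begin{equation}\label{coherent}
s_{\alpha\beta}s_{\beta\gamma}-s_{\alpha\gamma}\in A_\gamma
\qquad\text{for all }\alpha<\beta<\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We first define a $k$-linear retraction $\pi:Q\to W$. Embed $Q$ in the Hahn
series field $k((H))$. An element $q\in Q$ is a quotient of two elements of
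$k[H]$, which together involve only finitely many $e_\beta$. The exponents in
the expansion of $q$ involve only these $e_\beta$. By (A4), only finitely many
$z_\eta$ occur in that expansion; let $\pi(q)$ be the sum of the corresponding
terms. Every monomial occurring in $q$ belongs to $qV$. So (A2) gives
\begin{equation}\label{retract}
\pi(B_\alpha)\subseteq W_\alpha\qquad\text{for all }\alpha .
\end{equation}

Suppose that a family $(s_{\alpha\beta})$ as in the statement exists. Put
$q_0:=1$ and $q_\alpha:=\overline{s_{0\alpha}}$ for $\alpha>0$. Reducing
(\ref{coherent}) modulo $N$ yields
$\overline{s_{\alpha\beta}}=q_\beta/q_\alpha$. Since $v(q_\alpha)=\rho_\alpha$,
there is a unit $\varepsilon_\alpha$ of $R$ lifting
$q_\alpha X^{-\rho_\alpha}$. Replacing $s_{\alpha\beta}$ by
$\varepsilon_\alpha\varepsilon_\beta^{-1}s_{\alpha\beta}$ preserves
(\ref{coherent}), so we may assume that
$\overline{s_{\alpha\beta}}=X^{d_{\alpha\beta}}$. Then there are
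$n_{\alpha\beta}\in Q$ with
\[
s_{\alpha\beta}-Y_{d_{\alpha\beta}}=X^{d_{\alpha\beta}}n_{\alpha\beta}+I .
\]
By (\ref{mult}), Lemma~\ref{twist}(iii) and $N^2=0$, we get
\[
s_{\alpha\beta}s_{\beta\gamma}-s_{\alpha\gamma}
=X^{d_{\alpha\gamma}}\big(u_{\alpha\beta\gamma}+n_{\beta\gamma}
-n_{\alpha\gamma}+n_{\alpha\beta}\big)+I .
\]
Thus (\ref{coherent}) says that
\[
u_{\alpha\beta\gamma}+n_{\beta\gamma}-n_{\alpha\gamma}+n_{\alpha\beta}
\in X^{-d_{\alpha\gamma}}B_\gamma=B_\alpha .
\]
Apply $\pi$ and use (\ref{retract}). The family
$w_{\alpha\beta}:=-\pi(n_{\alpha\beta})$ contradicts Lemma~\ref{cocycle}(ii).
\hfill$\Box$\end{proof}

\begin{lemma}\label{nopure}
The indecomposable injective module $E:=E(R/A_0)$ has no nonzero pure uniserial
submodule.
\end{lemma}

\begin{proof}
An element $a\in R$ satisfies $aY_{\rho_\alpha}\in A_\alpha$ if and only if
$a\in A_0$. Hence $R/A_0$ embeds in the uniserial module $R/A_\alpha$, and so
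$E\cong E(R/A_\alpha)$. Choose $y_\alpha\in E$ with $\Ann(y_\alpha)=A_\alpha$.

Suppose that $U$ is a nonzero pure uniserial submodule of $E$. As $E$ is
uniform, for each $\alpha$ there is $a\in R$ with $0\neq ay_\alpha\in U$. By
purity, $ay_\alpha=ax_\alpha$ for some $x_\alpha\in U$. By (\ref{ann}),
$\Ann(x_\alpha)=A_\alpha$.

Let $\alpha<\beta$. Since $A_\beta\subsetneq A_\alpha$, we have
$x_\beta\notin Rx_\alpha$. Therefore $x_\alpha=s_{\alpha\beta}x_\beta$ for some
$s_{\alpha\beta}\in R$. These elements satisfy (\ref{coherent}), because
$s_{\alpha\beta}s_{\beta\gamma}-s_{\alpha\gamma}$ annihilates $x_\gamma$.
Moreover, (\ref{ann}) gives $0\neq A_\beta=s_{\alpha\beta}A_\alpha$. So
$s_{\alpha\beta}\notin N$ and $B_\beta=\overline{s_{\alpha\beta}}B_\alpha+I$.
The $V$-submodules of $Q$ form a chain and $I\neq B_\beta$, whence
$B_\beta=\overline{s_{\alpha\beta}}B_\alpha$. By (A1),
$v(\overline{s_{\alpha\beta}})=d_{\alpha\beta}$. This contradicts
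Lemma~\ref{obstruction}.
\hfill$\Box$\end{proof}

We turn to the positive part. Now let $R$ be any chain ring and $M$ an
indecomposable pure-injective $R$-module. For $x,y\in M$, write $x\preceq y$ if
the pp-type $\tp^M(x)$ is contained in $\tp^M(y)$, that is, if every
pp-definable subgroup of $M$ containing $x$ contains $y$. Write $x\sim y$ if the
types are equal, and $x\prec y$ if the inclusion is strict. Multiplication by a
scalar preserves $\preceq$ and $\sim$. We need three known facts.
\begin{enumerate}
\item[(F1)] Matrices over $R$ are equivalent to diagonal matrices. Hence every
pp-formula is equivalent to a finite conjunction of formulas
$b\mid a_1x_1+\dots+a_nx_n$, where $b=0$ is allowed \cite{War,EH}.
\item[(F2)] The ring $\End(M)$ is local, and an endomorphism $f$ with
$f(x)\sim x$ for some $x\neq0$ is an automorphism. For nonzero $x,y\in M$, some
pp-formula holds at $(x,y)$ and fails at $(x,0)$. If $y$ belongs to a module $U$
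and $\tp^U(y)\subseteq\tp^M(x)$, some homomorphism $U\to M$ sends $y$ to $x$
\cite[Section 4.3]{Prest}.
\item[(F3)] The pp-definable subgroups of $M$ form a chain \cite{EH},
\cite[Chapter 11]{Pun}. In particular, $\preceq$ is a total preorder.
\end{enumerate}
In the next three lemmas, we assume that no element of $P$ acts as an
automorphism of $M$. By (F2), this gives
\begin{equation}\label{strict}
x\prec px\qquad\text{for all }p\in P\text{ and }0\neq x\in M .
\end{equation}
Of two elements of $R$ that are not unit multiples of each other, one lies in
$P$ times the other. Hence
\begin{equation}\label{unit}
rx\sim r'x\ \text{ and }\ rx\neq0\ \Longrightarrow\
r'=\varepsilon r\text{ for some unit }\varepsilon .
\end{equation}

\begin{lemma}\label{types}
If $x,y\in M$ are nonzero and $x\preceq y$, then $y\sim rx$ for some $r\in R$.
\end{lemma}

\begin{proof}
By (F1) and (F2), there are $a,a',b\in R$ with $ax+a'y\in bM$ and $ax\notin bM$.
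Suppose that $a=a'r$. The pp-definable subgroup $G:=\{m\mid a'm\in bM\}$
contains $rx+y$, but contains neither $rx$ nor $y$. By (F3), a pp-definable
subgroup containing one of $rx$ and $y$ must contain $G$, and so contains the
other. Thus $y\sim rx$. In the remaining case, $a'=ap$ with $p\in P$, and the
same argument gives $x\sim py$. Then $y\prec py\sim x\preceq y$, which is
impossible.
\hfill$\Box$\end{proof}

Choose a sequence $(x_\alpha)_{\alpha<\kappa}$ that is strictly decreasing and
coinitial in $(M\setminus\{0\},\preceq)$, where $\kappa$ is $1$ or an infinite
regular cardinal.

\begin{lemma}\label{size}
If $R$ has at most $\aleph_1$ elements or at most $\aleph_1$ prime ideals, then
$\kappa\leq\omega_1$.
\end{lemma}

\begin{proof}
Suppose that $\kappa\geq\omega_2$, and consider only indices below $\omega_2$.
By Lemma~\ref{types}, for $\alpha<\beta$ there is a nonzero
$r_{\alpha\beta}\in P$ with $x_\alpha\sim r_{\alpha\beta}x_\beta$. By
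(\ref{unit}), $Rr_{\alpha\gamma}=Rr_{\alpha\beta}r_{\beta\gamma}$ for
$\alpha<\beta<\gamma$. The ideals $Rr_{0\beta}$ are therefore distinct, and
$|R|\geq\aleph_2$. So $R$ has at most $\aleph_1$ prime ideals.

The prime ideal $\p_{\alpha\beta}:=\sqrt{Rr_{\alpha\beta}}$ is non-increasing in
$\beta$ and non-decreasing in $\alpha$. A monotone map from $\omega_2$ to a
chain of cardinality at most $\aleph_1$ is eventually constant. Hence
$\p_{\alpha\beta}$ has an eventual value $\p_\alpha$, and there are $\p$ and
$\gamma_0$ with $\p_\alpha=\p$ for all $\alpha\geq\gamma_0$. Extend $\gamma_0$
to an increasing sequence $(\gamma_i)_{i<\omega_1}$ such that each
$a_i:=r_{\gamma_i\gamma_{i+1}}$ lies in $\p$. Take $\gamma<\omega_2$ above all
the $\gamma_i$, and put $a:=r_{\gamma_0\gamma}$.

Since $\p\subseteq\sqrt{Ra}$, there is $n\geq1$ such that $a_i^n\in Ra$ for
infinitely many $i$. As $R$ is a chain ring, a product of $n$ of these $a_i$
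lies in $Ra$, and so a product of $n+1$ of them lies in $Pa$. But every product
of finitely many $a_i$ with distinct indices divides $a$. Thus $a\in Pa$,
contradicting $a\neq0$.
\hfill$\Box$\end{proof}

\begin{lemma}\label{build}
If $\kappa\leq\omega_1$, then $M$ has a nonzero pure uniserial submodule.
\end{lemma}

\begin{proof}
Call a homomorphism $\varphi:Rx_\alpha\to Rx_\beta$ \emph{good} if
$\varphi(x_\alpha)\sim x_\alpha$. Such a map preserves the type in $M$ of every
element, and so is injective. Equivalent elements have the same annihilator, so
good maps exist for all $\alpha\leq\beta$ by Lemma~\ref{types}.

We construct a direct system of good maps
$\varphi_{\alpha\gamma}:Rx_\alpha\to Rx_\gamma$ by recursion on $\gamma$. At a
successor $\gamma=\beta+1$, compose the maps already defined with any good map
$Rx_\beta\to Rx_\gamma$. A limit ordinal $\gamma<\kappa$ is the supremum of an
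increasing sequence $(\alpha_n)_{n<\omega}$. It suffices to find good maps
$\psi_n:Rx_{\alpha_n}\to Rx_\gamma$ with
$\psi_{n+1}\varphi_{\alpha_n\alpha_{n+1}}=\psi_n$. Choose $\psi_0$ arbitrarily.
Given $\psi_n$, take any good map $\psi:Rx_{\alpha_{n+1}}\to Rx_\gamma$. The
elements $\psi_n(x_{\alpha_n})$ and
$\psi\varphi_{\alpha_n\alpha_{n+1}}(x_{\alpha_n})$ of $Rx_\gamma$ are nonzero
and equivalent. By (\ref{unit}), a unit multiple of $\psi$ serves as
$\psi_{n+1}$.

The direct limit $U$ is uniserial. We claim that the type in $U$ of any
$y\in U$ equals the type in $M$ of its representatives. By (F1), it is enough to
show, for all nonzero $y$ and all $b\in R$, that $y\in bU$ if and only if a
representative $y'$ of $y$ lies in $bM$. Necessity is clear. Conversely, let
$y'=bm$. Choose $\beta$ so large that $x_\beta\preceq m$ and $y$ is represented
by some $ax_\beta$. If $a\notin Rb$, then $b=pa$ with $p\in P$, and
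(\ref{strict}) yields the contradiction
\[
ax_\beta\preceq am\prec pam=y'\sim ax_\beta .
\]
So $a\in Rb$, which proves the claim.

Let $y_\alpha$ be the image of $x_\alpha$ in $U$. By the claim and (F2), there
is $f:U\to M$ with $f(y_0)=x_0$. This map is injective on $Ry_0$, hence on $U$.
Fix $\beta$ and write $y_0=sy_\beta$. We have $x_\beta\preceq f(y_\beta)\neq0$,
so $f(y_\beta)\sim rx_\beta$ for some $r$ by Lemma~\ref{types}. Then
\[
sx_\beta\sim x_0=sf(y_\beta)\sim rsx_\beta ,
\]
and $r$ is a unit by (\ref{strict}). Thus $f$ preserves the type of every
$y_\beta$, and hence of every element of $U$. By (F1), $f(U)$ is pure in $M$.
\hfill$\Box$\end{proof}

\begin{pot}
(1) Take $B:=\m$ and $z_\eta:=X^{\rho_{\eta+1}}$. Conditions (A1) and (A4) are
clear. If $\eta<\alpha$, then $\rho_{\eta+1}\leq\rho_\alpha$, which gives (A2).
If $h>0$ and $\ell(h)\leq\eta<\beta$, then
\[
h+\rho_{\eta+1}-\rho_\beta=h-e_{\eta+1}+e_\beta>0 .
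\]
So $X^hz_\eta\in B_\beta$ for all $\beta>\eta$, which gives (A3).

Let $R$ be the ring of Lemma~\ref{ring} for this pair. The element $1+I$ of $N$
has annihilator $P$ modulo $A_0=\m/I$. Hence $E(R/A_0)\cong E(R/P)$, and
Lemma~\ref{nopure} applies. Clearly $R/P=k$, $|R|=|k|$, and $N$ is the
nilradical of $R$. The prime ideals of $R$ correspond to the convex subgroups of
$H$. These are $0$ and the distinct groups $\{h\mid\ell(h)\geq\alpha\}$,
$\alpha<\omega_2$. So there are exactly $\aleph_2$ of them.

(2) Let $M$ be an indecomposable pure-injective $R$-module. Since $\End(M)$ is
local, the elements of $R$ that do not act as automorphisms form a prime ideal
$\q$. Then $M$ is an indecomposable pure-injective module over the chain ring
$R_\q$, which inherits the cardinality hypothesis. By Lemmas~\ref{size} and
\ref{build}, $M$ has a nonzero pure uniserial $R_\q$-submodule $U$. It is pure
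over $R$ as well. It is also uniserial over $R$, because $R_\q$ is a uniserial
$R$-module.
\hfill$\Box$\end{pot}

To apply the theorem to duality, we relate Baer dualities to uniserial modules.
We give the proof in full, since the ring $T$ is allowed to be arbitrary; see
\cite{AHM1,AHM2} for the general theory.

\begin{lemma}\label{baer}
For a chain ring $R$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ has a Baer duality;
\item[(ii)] there is a faithful uniserial $R$-module with nonzero socle;
\item[(iii)] $E(R/P)$ has a nonzero pure uniserial submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 18]{C03}, a uniserial module with nonzero socle is faithful
if and only if it is fp-injective, that is, pure in its injective hull. So (ii)
and (iii) are equivalent. Below, $\sigma$ generates the socle of $E(R/P)$. By
(\ref{ann}), $sx=\sigma$ implies $\Ann(x)=sP$.

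(ii) $\Rightarrow$ (i). Let $U\subseteq E(R/P)$ be faithful and uniserial, and
take $T:=R$. If $A$ is an ideal and $b\notin A$, then $bx=\sigma$ for some
$x\in U$. This $x$ is annihilated by $bP\supseteq A$, but not by $b$. If $L$ is
a submodule of $U$ and $y\in U\setminus L$, choose $b$ with $by=\sigma$. This
$b$ annihilates $Py\supseteq L$, but not $y$. Thus both double annihilator
conditions hold.

(i) $\Rightarrow$ (ii). The submodule lattice of ${}_RU$ is dual to the lattice
of right ideals of $T$. Hence ${}_RU$ satisfies AB5$^*$ and is finitely
cogenerated, so it embeds in some $E(R/P)^n$. As $U$ is faithful and $R$ is a
chain ring, one of the $n$ projections of $U$ is faithful. Since AB5$^*$ passes
to factor modules, we obtain a faithful submodule $U'$ of $E(R/P)$ satisfying
AB5$^*$. We show that $U'$ is uniserial.

Let $x,y\in U'$ be nonzero, and choose $s,s'$ with $sx=\sigma=s'y$. By symmetry,
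assume $s\in Rs'$. Suppose that $y\notin Rx$, and put $J_r:=\Ann(y-rx)$ for
$r\in R$. Then $sP\subseteq J_r$. Given $r$, choose $a$ with $a(y-rx)=\sigma$.
Since $a\notin sP$, we can write $s=ab$. Then $a(y-(r+b)x)=0$, so
$J_{r+b}\supsetneq J_r$. Thus the chain of ideals $J_r$ has no largest member.
Let $J$ be its union. For every $r$ we have $y\in Rx+(0:_{U'}J_r)$, so AB5$^*$
gives $y\in Rx+(0:_{U'}J)$. This means that $J\subseteq J_r$ for some $r$, a
contradiction.
\hfill$\Box$\end{proof}

\begin{corollary}\label{nobaer}
There is a commutative ring of cardinality $\aleph_2$ that satisfies AB5$^*$ and
has no Baer duality. It can be chosen to be a chain ring, whereas every chain
ring of smaller cardinality has a Baer duality.
\end{corollary}

\begin{proof}
This follows from Lemma~\ref{baer} and Theorem~\ref{main}, with $|k|=\aleph_2$.
\hfill$\Box$\end{proof}

A commutative ring is a \emph{dual ring} if $\Ann(\Ann(A))=A$ for each of its
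ideals $A$.

\begin{corollary}\label{nodual}
There is a chain ring that is not a factor of any dual ring, of any valuation
domain, or of any chain ring with nonzero socle.
\end{corollary}

\begin{proof}
Each ring $S$ of these three kinds has a Baer duality. For a dual ring, take
$U=T=S$. In the other two cases, apply Lemma~\ref{baer} to the quotient field of
$S$ modulo the maximal ideal, and to $S$ itself, respectively. If $(U,T)$ is a
Baer duality for $S$ and $J$ is an ideal of $S$, then $U':=(0:_UJ)$ and
$T/(0:_TU')$ give a Baer duality for $S/J$. So the ring of
Corollary~\ref{nobaer} is not of the form $S/J$.
\hfill$\Box$\end{proof}

\section{Examples}

\noindent A ring is \emph{semi-regular}, or an \emph{IF-ring}, if all its
injective modules are flat; such a ring is coherent and self fp-injective
\cite{Mat}. By \cite[Proposition 19]{C03} and Lemma~\ref{baer}, a semi-regular
chain ring has a Baer duality. The first example shows that it may still fail to
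have property $\U$. We keep the notation $H$, $Q$ and $V$ of Section~2.

\begin{example}\label{ex1}
There is a semi-regular chain ring of cardinality $\aleph_2$ with an
indecomposable injective module that has no nonzero pure uniserial submodule.
Let $|k|=\aleph_2$ and put
\[
B:=\bigcup_\beta X^{-\rho_\beta}V,\qquad z_\eta:=X^{-2d_{\eta+1,\eta+2}} .
\]
Then $B_\alpha=\bigcup_{\beta>\alpha}X^{-d_{\alpha\beta}}V\supseteq V$. If $h>0$
and $\alpha>\ell(h)$, then $d_{\alpha\beta}<h$ for all $\beta>\alpha$, so
$X^{-h}\notin B_\alpha$. Hence $I=V$.

We check that the pair is admissible. An equality $X^hB=B$ would give $X^hI=I$,
so (A1) holds. For $\eta<\alpha<\beta$ we have
$2d_{\eta+1,\eta+2}>d_{\alpha\beta}$, which is (A2). For $h>0$ with
$\ell(h)\leq\eta$ we have $h>2d_{\eta+1,\eta+2}$, which is (A3). Condition (A4)
is clear.

Let $R$ be the ring of Lemma~\ref{ring}. For $h>0$, the ideal
$\Ann(Y_h)=X^{-h}V/V$ is nonzero and principal. A chain ring in which some
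nonzero element has a nonzero principal annihilator is semi-regular
\cite[Theorem 10]{C03}. So $R$ is semi-regular, and $E(R/A_0)$ is the required
module by Lemma~\ref{nopure}.
\end{example}

The second example shows that neither property $\U$ nor the existence of a Baer
duality can be read off from the ideals of a chain ring and their products.

\begin{example}\label{ex2}
Let $R$ be the ring of Theorem~\ref{main}(1), and let $R':=V\ltimes N$ be the
trivial extension of $V$ by the same module $N=Q/I$. In both rings, the ideals
are the $V$-submodules of $N$ and the preimages of the nonzero ideals of $V$.
Products of ideals are computed in the same way in both. So the two ordered
monoids of ideals are isomorphic. On the other hand, if $t$ is an indeterminate,
then $R'$ is the factor of the valuation domain $V+tQ[[t]]$ by the ideal
$tI+t^2Q[[t]]$. Hence $R'$ has property $\U$ and a Baer duality, while $R$ has
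neither.
\end{example}

\end{document}
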